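\documentclass[11pt,a4paper,leqno]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\SK}{\mathcal{S}^*}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\varepsilon}

\parskip \smallskipamount

\begin{document}

\begin{center}
  \bfseries THE MAXIMUM ON A RANDOM TIME INTERVAL OF AN ARBITRARY
  RANDOM WALK: NECESSARY AND SUFFICIENT CONDITIONS
  \footnotetext{
    {\it Subject classifications.\/} Primary 60G70; secondary 60G40, 60G50.

    {\it Key words and phrases.\/} stopping time, heavy tails, infinite
    mean, oscillating random walk, strong subexponential distribution.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
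\end{center}

\begin{quotation}\small
  We characterise the increment distributions $F$ for which the maximum
  of a random walk up to every stopping time $\sigma$ has a tail
  asymptotic to $\E\sigma\,\Fb(x)$.  We also characterise those for which
  single-jump asymptotics hold uniformly in $\sigma$.  The criteria are
  explicit and presuppose nothing about moments, drift or regularity.
  For a finite negative mean they reduce to the condition $F\in\SK$ of
  Foss and Zachary (2003).
\end{quotation}

\section{Introduction}

Ruin before a random deadline and buffer overflow within a busy cycle
are both instances of a random walk exceeding a high level before a
stopping time.  With heavy-tailed increments one expects this to happen
through a single large jump, with a probability proportional to the mean
number of steps allowed.  In this paper we determine exactly for which
increment distributions this is so.

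Let $\xi,\xi_1,\xi_2,\dots$ be independent random variables with common
distribution~$F$.  Our only standing assumption is that
$\Fb(x)=\P(\xi>x)>0$ for all $x$.  Put $S_0=0$ and
\[
  S_n=\sum_{i=1}^n\xi_i,\qquad M_n=\max_{0\le i\le n}S_i,\qquad
  I_n=\min_{0\le i\le n}S_i,
\]
and let $M_\infty=\sup_nS_n$.  Stopping times may be infinite.  They may
refer to any filtration $\{\mathcal F_n\}_{n\ge0}$ to which the walk is
adapted and for which $\xi_{n+1}$ is independent of $\mathcal F_n$.  Two
important examples are
\[
  \tau=\min\{n\ge1:S_n\le0\},\qquad \mu(x)=\min\{n\ge0:S_n>x\}.
\]
We ask when
\begin{equation}\label{eq:main}
  \lim_{x\to\infty}\frac{\P(M_\sigma>x)}{\Fb(x)}=\E\sigma
\end{equation}
for every stopping time $\sigma$.  We also ask when
\begin{equation}\label{eq:unif}
  \P(M_\sigma>x)=(1+o(1))\,\E\sum_{0\le n<\sigma\wedge\mu(x)}\Fb(x-I_n)
  \quad\text{as $x\to\infty$, uniformly in $\sigma$.}
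\end{equation}
Unlike \eqref{eq:main}, this relation identifies the asymptotics when
$\E\sigma=\infty$.

We recall three classes of distributions.  The distribution $F$ is
\emph{long-tailed} if $\Fb(x-a)\sim\Fb(x)$ for each fixed $a$.  It is
\emph{intermediate regularly varying} if
$\lim_{\eps\downarrow0}\limsup_{x\to\infty}\Fb((1-\eps)x)/\Fb(x)=1$.
It belongs to the class $\SK$ if $\E\xi^+<\infty$ and
$\int_0^x\Fb(y)\Fb(x-y)\,dy\sim2\,\E\xi^+\,\Fb(x)$.  Kl\"uppelberg
(1988) introduced $\SK$ and showed that its members are subexponential.

The case of a finite negative mean $-m$ is well understood.  Asmussen
(1998) obtained \eqref{eq:main} for $\sigma=\tau$ and $F\in\SK$.  Foss
and Zachary (2003) proved it for all stopping times, and showed that,
among long-tailed distributions, the condition $F\in\SK$ is necessary.
Foss, Palmowski and Zachary (2005) and Foss, Korshunov and Palmowski
(2024) showed that, for $F\in\SK$, the probability $\P(M_\sigma>x)$ is
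uniformly equivalent to $\sum_{n\ge0}\P(\sigma>n)\Fb(x+mn)$.  In
\eqref{eq:unif} the running minimum replaces the line $-mn$, which is not
available in general.

Less is known otherwise.  For walks with infinite mean which drift to
$-\infty$, Denisov (2019) gave a sufficient condition for \eqref{eq:main}
with $\sigma=\tau$.  For walks which do not drift to $-\infty$, the
results known to us either assume regular variation or restrict the tail
of $\sigma$.  See Greenwood (1973), Greenwood and Monroe (1977), Borovkov
and Utev (1993), the Appendix of Foss and Zachary (2003), and Denisov,
Foss and Korshunov (2010).

Our main result, Theorem~\ref{r:main}, answers both questions for
arbitrary $F$.  Theorem~\ref{r:neg} shows that, for any walk drifting to
$-\infty$, the two answers coincide and reduce to a single condition,
which extends the definition of $\SK$.  Corollary~\ref{r:reg} treats
regular tails, and symmetric or nonnegative increments.  We do not
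attempt to describe which individual stopping times satisfy
\eqref{eq:main} when our conditions fail.

Since the overall supremum may be infinite, we cannot follow the usual
route through its local asymptotics.  Instead we compare every stopping
time with a passage time of the reflected walk, and estimate the latter
by a contraction argument.

\section{Results}

We begin with the statements, and then prove them through a sequence of
lemmas.  Two estimates for exit times are placed in the Appendix.

For $u>0$ let
\[
  q(u)=\P(|\xi|>u)+u^{-2}\,\E[\xi^2;|\xi|\le u]
       +u^{-1}\bigl|\E[\xi;|\xi|\le u]\bigr|
\]
be the function of Pruitt (1981).  For $\lambda>0$ let $F_\lambda$ be the
measure with tail $F_\lambda(t,\infty)=(\Fb(t)-\lambda)^+$, that is, $F$
with its uppermost mass $\lambda$ removed.  It decreases as $\lambda$
increases and is carried by $(-\infty,R_\lambda]$, where
$R_\lambda=\inf\{t:\Fb(t)\le\lambda\}$.  For $z\ge0$, $x>0$ and $c>1$
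define
\begin{gather}
  \Gamma_\lambda(z)=\int_{(z,\infty)}\frac{F_\lambda(dt)}{q(t-z)},
  \label{eq:Gamma}\\
  \Delta(c,x)=\frac1{\Fb(x)}\int_{(0,x]}
  \min\bigl\{1,\Gamma_{c\Fb(x)}(x-y)\bigr\}\,F(dy),\qquad
  \Delta(c)=\limsup_{x\to\infty}\Delta(c,x).\nonumber
\end{gather}
The function $\Delta(c)$ is nonincreasing.  We consider a drift
condition and a two-jump condition:
\begin{gather}
  \limsup_{x\to\infty}\frac{\E[e^{\xi/x}-1;\,\xi\le x]}{\Fb(x)}<\infty,
  \tag{DR}\label{eq:DR}\\
  \lim_{c\to\infty}\Delta(c)=0.\tag{TJ}\label{eq:TJ}
\end{gather}

\begin{thm}\label{r:main}~

  (i) The relation \eqref{eq:main} holds for every stopping time
  $\sigma\le\infty$ if and only if \eqref{eq:DR} and \eqref{eq:TJ} hold.
  If either condition fails, then \eqref{eq:main} fails for some
  stopping time of the natural filtration with finite mean.

  (ii) The uniform relation \eqref{eq:unif} holds if and only if
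  \eqref{eq:DR} holds and $\Delta(c)=0$ for every $c>1$.
\end{thm}

\begin{rem}
  Condition \eqref{eq:DR} limits the contribution of upward drift and
  of Gaussian fluctuations.  To interpret \eqref{eq:TJ}, note that the
  walk needs a time of order $1/q(u)$ to travel a distance $u$.  Suppose
  that a first jump leaves it at distance $z$ below the level, and that
  we wait for a second jump for as long as the chance of success per
  step exceeds $\lambda$.  Then $\min\{1,\Gamma_\lambda(z)\}$ measures the
  gain from waiting.
\end{rem}

For $u>0$ put $m(u)=\E\min(\xi^-,u)$ and $\ell(u)=u/m(u)$.

\begin{thm}\label{r:neg}
  Suppose that $S_n\to-\infty$ a.s.  Then the following are equivalent:
  \begin{itemize}
  \item[(a)] \eqref{eq:main} holds for every stopping time;
  \item[(b)] \eqref{eq:unif} holds;
  \item[(c)] \eqref{eq:main} holds for $\sigma=\tau$;
  \item[(d)] $F$ is long-tailed and \eqref{eq:main} holds for some
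    $\sigma$ with $\P(\sigma>0)>0$, $\E\sigma<\infty$ and $S_\sigma\le0$
    a.s.;
  \item[(e)] $\E[\ell(\xi_1+\xi_2-x);\ \xi_1\le x,\ \xi_2\le x,\
    \xi_1+\xi_2>x]=o(\Fb(x))$ as $x\to\infty$.
  \end{itemize}
\end{thm}

\begin{rem}
  If $-\infty<\E\xi<0$, then $\ell(u)$ is comparable to $1+u$.  Also
  \[
    \int_0^x\Fb(y)\Fb(x-y)\,dy
    =\E[(\xi_1+\xi_2-x)^+;\,\xi_1,\xi_2\le x]
    +2\Fb(x)\E[\xi^+;\xi\le x]+x\Fb(x)^2 .
  \]
  As members of $\SK$ are subexponential, (e) is then equivalent to
  $F\in\SK$, and we recover Theorem~1 of Foss and Zachary (2003).  For an
  infinite mean, an integral of the type in (e) occurs in Denisov (2019),
  and the implication (e)$\Rightarrow$(c) is essentially his.
\end{rem}

The corollary uses the insensitivity condition
\begin{equation}\label{eq:ins}
  \lim_{c\to\infty}\limsup_{x\to\infty}
  \frac{\Fb(x-R_{c\Fb(x)})}{\Fb(x)}=1 .
\end{equation}

\begin{cor}\label{r:reg}~

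  (i) Suppose that \eqref{eq:ins} holds, as it does when $F$ is
  intermediate regularly varying.  Then \eqref{eq:main} holds for every
  stopping time if and only if \eqref{eq:DR} holds.

  (ii) Suppose that $\xi$ is nonnegative or symmetric, and put $k=1$ or
  $k=2$ respectively.  Then \eqref{eq:main} holds for every stopping time
  if and only if \eqref{eq:ins} holds and
  $\E\min(|\xi|,x)^k=O(x^k\Fb(x))$.
\end{cor}

\begin{rem}
  Let $\Fb$ be regularly varying with index $-\alpha$.  If $\alpha<1$,
  then \eqref{eq:DR} holds by Karamata's theorem, whatever the left
  tail.  If $\alpha>1$ and $\E\xi=0$, the numerator in \eqref{eq:DR}
  equals $\E[e^{\xi/x}-1-\xi/x;\xi\le x]+O(\Fb(x))$.  In that case
  \eqref{eq:DR} holds if and only if $\alpha<2$ and $F(-x)=O(\Fb(x))$.
  For a symmetric stable law with $\alpha<2$, the bound \eqref{eq:bal}
  below gives $\Delta(c)>0$ for all $c$.  So the two parts of
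  Theorem~\ref{r:main} describe different classes.
\end{rem}

We turn to the proofs.  The letters $C,C_0,C_1,\dots$ denote finite
constants which depend only on $F$.  For $u,z\ge0$ let
\[
  T(u,z)=\E\min\{n\ge1:S_n\notin(-u,z]\},\qquad H(u)=T(u,u).
\]
These functions are finite, nondecreasing and at least $1$, and
$T(0,z)=\E(\tau\wedge\mu(z))$.  By Pruitt's estimate (see the Appendix)
there are constants $D\ge2$ and $d>0$ such that, for $u>0$ and $k\ge1$,
\begin{equation}\label{eq:pruitt}
  D^{-1}\le H(u)q(u)\le D,\qquad H(2u)\le DH(u),\qquad
  H(ku)\le Dk^dH(u).
\end{equation}
\emph{From now on we replace $1/q$ by $H$ in \eqref{eq:Gamma}.}  This
changes $\Delta$ by a factor of at most $D$, so it does not affect our
conditions.  It makes $\Gamma_\lambda(z)$ nonincreasing in $z$.  We also
write
\[
  J(r,R)=\E[H(\xi\wedge R);\,\xi\wedge R>r].
\]

Two identities are used repeatedly.  Splitting according to the value of
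$\mu(x)$ gives
\begin{equation}\label{eq:id}
  \P(M_\sigma>x)=\E\sum_{n<\sigma\wedge\mu(x)}\Fb(x-S_n),\qquad x\ge0,
\end{equation}
where such sums always start at $n=0$.  By Fubini's theorem, for any
finite measure $G$ with tail $\overline G$,
\begin{equation}\label{eq:occ}
  \E\sum_{n<\mu(z)}\overline G(z-I_n)=\int_{(z,\infty)}T(t-z,z)\,G(dt),
  \qquad z\ge0.
\end{equation}

The central object is the function
\[
  g(x)=\frac{\P(M_\tau>x)}{T(0,x)},\qquad x\ge0 .
\]
The first lemma adapts arguments from the theory of cumulative sum tests
(Page (1954), Lorden (1971)).  Its use of ladder epochs follows Foss and
Zachary (2003), and the resulting bound is of the type familiar for the
Gittins index (Weber (1992)).

\begin{lem}\label{r:max}
  The function $g$ is nonincreasing, and
  $\Fb(x)\le g(x)\le\min\{1,D/H(x)\}$.  For every stopping time $\sigma$
  and every $x\ge0$,
  \begin{equation}\label{eq:max}
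    \P(M_\sigma>x)\le\E\sum_{n<\sigma\wedge\mu(x)}g(x-I_n)\le g(x)\E\sigma .
  \end{equation}
  This also holds conditionally on $\mathcal F_0$, with $x$ allowed to be
  $\mathcal F_0$-measurable.  Further, \eqref{eq:unif} holds if and only
  if $g(x)\sim\Fb(x)$.
\end{lem}

\begin{proof}
  The reflected walk $W_n=S_n-I_n$ satisfies $W_{n+1}=(W_n+\xi_{n+1})^+$.
  Let $\theta=\min\{n:W_n>x\}$.  Any jump larger than $x$ takes $W$ above
  $x$, so $1\le\E\theta\le1/\Fb(x)$.  Regeneration at time $\tau$ gives
  $\E\theta=T(0,x)+\P(M_\tau\le x)\E\theta$, that is,
  \begin{equation}\label{eq:theta}
    \E\theta=1/g(x).
  \end{equation}
  The walk has left $(-x/2,x/2]$ by time $\theta$, so
  $\E\theta\ge H(x/2)\ge H(x)/D$.  The first assertions follow.

  On $\{\sigma<\theta\}$, resetting $W_\sigma$ to $0$ can only delay the
  passage over $x$.  Hence
  $\E\theta\le\E(\sigma\wedge\theta)+\P(\sigma<\theta)\E\theta$.  Since
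  $\theta\le\mu(x)$, we obtain
  \[
    \P(M_\sigma>x)\le\P(\theta\le\sigma)\le g(x)\E(\sigma\wedge\mu(x)).
  \]
  The same argument works conditionally on $\mathcal F_0$.  Let
  $0=\tau_0,\tau_1,\dots$ be the weak descending ladder epochs.  On
  $\{\tau_k<\sigma\wedge\mu(x)\}$, apply the last inequality to the walk
  restarted at $\tau_k$, with level $x-S_{\tau_k}$ and stopping time
  $(\sigma\wedge\tau_{k+1})-\tau_k$.  As $I_n=S_{\tau_k}$ for
  $\tau_k\le n<\tau_{k+1}$, summing over $k$ gives \eqref{eq:max}.

  By \eqref{eq:id}, the expectation in \eqref{eq:unif} never exceeds
  $\P(M_\sigma>x)$.  So, by \eqref{eq:max}, $g\sim\Fb$ implies
  \eqref{eq:unif}.  For the converse take $\sigma=\tau$.
\end{proof}

Lemmas \ref{r:gain} and \ref{r:nec} establish the necessity of our
conditions.

\begin{lem}\label{r:gain}
  For $x>0$ and $c>1$ let
  \[
    \sigma=\sigma_{x,c}
    =\min\{n\ge1:S_n>x\ \text{or}\ \Fb(x-S_n)\le c\Fb(x)\}.
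  \]
  Then
  \begin{align}
    \P(M_{\sigma\wedge N}>x)&\ge\Fb(x)\bigl(1+c\,\E[(\sigma\wedge N)-1]\bigr),
    \qquad 1\le N\le\infty,\label{eq:g1}\\
    \P(M_\sigma>x)&\ge\Fb(x)\bigl(1+\Delta(c,x)/(1+D)\bigr).\label{eq:g2}
  \end{align}
\end{lem}

\begin{proof}
  The bound \eqref{eq:g1} is immediate from \eqref{eq:id}.  Put
  $\lambda=c\Fb(x)$.  For $z\ge0$ let $Q=\P(M_{\sigma'}>z)$, where
  $\sigma'=\min\{n\ge0:S_n>z\text{ or }\Fb(z-S_n)\le\lambda\}$.  By
  \eqref{eq:id} and \eqref{eq:occ},
  \[
    Q\ge\E\sum_{n<\mu(z)}(\Fb(z-I_n)-\lambda)^+
    =\int_{(z,R_\lambda]}T(t-z,z)\,F_\lambda(dt).
  \]
  Let $u=t-z$ with $z<t\le R_\lambda$.  If the walk leaves $(-u,z]$
  upwards, then $M_{\sigma'}>z$.  From any starting point in $(-u,u]$,
  the mean time to leave $(-u,u]$ is at most $H(2u)$.  Therefore
  $H(u)\le T(u,z)+QH(2u)$, and so $T(u,z)\ge(1-DQ)H(u)$.  Thus
  $Q\ge(1-DQ)\Gamma_\lambda(z)$, whence
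  $Q\ge\min\{1,\Gamma_\lambda(z)\}/(1+D)$.  Conditioning on $\xi_1=y$ and
  taking $z=x-y$ gives \eqref{eq:g2}.
\end{proof}

\begin{lem}\label{r:nec}~

  (i) Suppose that \eqref{eq:main} holds for all stopping times of the
  natural filtration with finite mean.  Then $F$ is long-tailed, and
  \eqref{eq:DR} and \eqref{eq:TJ} hold.

  (ii) If $g\sim\Fb$, then \eqref{eq:DR} holds and $\Delta(c)=0$ for all
  $c>1$.
\end{lem}

\begin{proof}
  We show first that $g=O(\Fb)$ implies \eqref{eq:DR}.  The numerator in
  \eqref{eq:DR} is at most $\beta=\E e^{(\xi\wedge x)/x}-1$, and we may
  suppose that $\beta>0$.  Let $f(w)=e^{(w\wedge2x)/x}$.  For
  $0\le w\le x$ we have
  $\E f((w+\xi)^+)\ge(1+\beta)f(w)\ge f(w)+\beta$.  Optional stopping of
  $f(W_n)$ gives $\beta\,\E\theta\le e^2$.  So $\beta\le e^2g(x)$ by
  \eqref{eq:theta}, as required.

  (i) For $a>0$ take $\sigma=1+\I(\xi_1>a)$, so that $\E\sigma=1+\Fb(a)$.
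  By \eqref{eq:id}, $\P(M_\sigma>x)\ge\Fb(x)+F(a,x]\,\Fb(x-a)$.  Hence
  $F$ is long-tailed.

  Suppose that $g(x_k)\ge4^k\Fb(x_k)$ for some $x_k\to\infty$.  As $F$ is
  long-tailed, for all large $k$ there is $a_k>0$ with
  $2^{-k-1}\le\Fb(a_k)T(0,x_k)\le2^{-k}$.  Let $\sigma_k=1$ if
  $\xi_1\le a_k$.  Otherwise let $\sigma_k$ be the first $n\ge2$ with
  $S_n-S_1\notin(0,x_k]$.  Then $\E(\sigma_k-1)\le2^{-k}$, while
  \[
    \P(M_{\sigma_k}>x_k)\ge\Fb(a_k)T(0,x_k)g(x_k)\ge2^{k-1}\Fb(x_k).
  \]
  So $\sup_k\sigma_k$ has finite mean and violates \eqref{eq:main}.
  Hence $g=O(\Fb)$, and \eqref{eq:DR} holds.

  Suppose next that $\Delta(c)>(1+D)\eps$ for all $c$, where
  $0<\eps<1$.  As $F$ is long-tailed, $\P(\sigma_{x,c}>1)\to0$ as
  $x\to\infty$ for each fixed $c>1$.  We may therefore choose $x_k\ge k$
  such that $\Delta(2^k,x_k)\ge(1+D)\eps$ and such that
  $\sigma_k'=\sigma_{x_k,2^k}$ satisfies $\P(\sigma'_k>1)\le2^{-k}$.  Let
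  $N_k$ be the least $N$ with $\E[(\sigma_k'\wedge N)-1]\ge2^{-k}$, or
  $\infty$ if there is none.  Put $\sigma_k=\sigma_k'\wedge N_k$.  Then
  $\E(\sigma_k-1)\le2^{1-k}$.  By \eqref{eq:g1} if $N_k<\infty$, and by
  \eqref{eq:g2} otherwise,
  \[
    \P(M_{\sigma_k}>x_k)\ge(1+\eps)\Fb(x_k).
  \]
  For large $j$ the stopping time $\sup_{k\ge j}\sigma_k$ has mean less
  than $1+\eps$, so it violates \eqref{eq:main}.  This proves
  \eqref{eq:TJ}.

  (ii) Take $\sigma=\sigma_{x,c}$ and write
  $\P(M_\sigma>x)=(1+v)\Fb(x)$.  By \eqref{eq:g1}, $\E\sigma\le1+v/c$.
  So \eqref{eq:max} gives $1+v\le(1+o(1))(1+v/c)$.  Since $c>1$, we have
  $v\to0$, and \eqref{eq:g2} gives $\Delta(c)=0$.
\end{proof}

For sufficiency we need a scale $r=r(x)$ with two properties.  Jumps
larger than $r$ should be rare, and $\Fb$ should hardly change over
distances of order $r$ near $x$.

\begin{lem}\label{r:scale}
  Let $\delta,\eps\in(0,1)$ and an integer $L\ge1$ be given.  There is
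  $\eta>0$ with the following property.  If $c>1$ and $\Delta(c)<\eta$,
  then for each sufficiently large $x$ there is $r\ge1$ such that, with
  $\lambda=(1+\eps)c\Fb(x)$, $R=R_{(1+\eps)\lambda}$ and $x'=x-Lr$,
  \begin{gather}
    \int_{(r,\infty)}H(t)\,F_\lambda(dt)\le\delta,\qquad
    J(r,R)\le2\delta/\eps,\label{eq:s1}\\
    x'>0,\qquad\Fb(x')\le(1+\eps)\Fb(x),\label{eq:s2}\\
    \int_{(0,x']}\min\{1,\Gamma_\lambda(x'-y)\}\,F(dy)\le\eps\Fb(x).
    \label{eq:s3}
  \end{gather}
  In particular, \eqref{eq:TJ} implies that $F$ is long-tailed.
\end{lem}

\begin{proof}
  Put $\delta_1=\min\{\delta/D,\Fb(1)/2\}$.  Choose $\eta\le\eps/2$ so that
  $(1+\eta/\delta_1)^{4L}\le1+\eps$.  Take $x_1>0$ with
  $\Delta(c,s)\le\eta$ for all $s\ge x_1$.  Let $x$ be so large that
  $2\Fb(x)<\Fb(x_1)$ and $\lambda<\Fb(1)/2$.

  We have $\Gamma_\lambda(1)\ge\Fb(1)-\lambda>\delta_1$, and
  $\Gamma_\lambda(z)=0$ for large $z$.  So
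  $r_0=\inf\{z:\Gamma_\lambda(z)\le\delta_1\}$ lies in $[1,\infty)$.  Put
  $r=4r_0$.  Then $\Gamma_\lambda(r/2)\le\delta_1$, and
  $H(t)\le DH(t-r/2)$ for $t>r$.  This gives the first bound in
  \eqref{eq:s1}.  For $t<R$ we have $\Fb(t)-\lambda\ge\eps\Fb(t)/2$.  Thus
  the tail of $\xi\wedge R$ is everywhere at most $2/\eps$ times that of
  $F_\lambda$.  As $H(t)\I(t>r)$ is nondecreasing, the second bound
  follows.

  Call $s$ \emph{good} if $\Fb(s)\le(1+\eps)\Fb(x)$.  A good $s$ exceeds
  $x_1$ and satisfies $c\Fb(s)\le\lambda$.  Hence
  \begin{equation}\label{eq:good}
    \int_{(0,s]}\min\{1,\Gamma_\lambda(s-y)\}\,F(dy)\le\eta\Fb(s).
  \end{equation}
  The integrand is at least $\delta_1$ when $y>s-r_0$, so
  $\Fb((s-r_0)^+)\le(1+\eta/\delta_1)\Fb(s)$.  By induction, the points
  $x-jr_0$ are positive and good for $0\le j\le4L$.  This gives
  \eqref{eq:s2}, and \eqref{eq:good} with $s=x'$ gives \eqref{eq:s3}.
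\end{proof}

The next lemma is the main step.  It uses the constants $\delta_0$ and
$C_0$ of Lemma~\ref{r:exit} in the Appendix.

\begin{lem}\label{r:bdd}
  If \eqref{eq:DR} and \eqref{eq:TJ} hold, then $g=O(\Fb)$.
\end{lem}

\begin{proof}
  Let $K=K(x)=\sup_{0\le z\le x}g(z)/\Fb(z)$, which is finite.  Let
  $L\ge4$, $\delta\le\delta_0/2$ and $\eps$ be parameters, to be fixed
  below.  By \eqref{eq:TJ} we can choose $c$ to which Lemma~\ref{r:scale}
  applies.  For large $x$ let $r$, $\lambda$ and $x'$ be as in that
  lemma.

  If $4c^2H(x)\Fb(x)>\delta$, then Lemma~\ref{r:max} gives
  \begin{equation}\label{eq:caseA}
    g(x)\le4c^2D\,\Fb(x)/\delta .
  \end{equation}
  Suppose instead that $4c^2H(x)\Fb(x)\le\delta$.  Then
  $\lambda H(x)\le\delta$ and $\lambda^2H(x)\le\delta\Fb(x)$.  The measure
  $F-F_\lambda$ has mass at most $\lambda$, so \eqref{eq:s1} gives
  $J(r,x)\le2\delta$.  Thus Lemma~\ref{r:exit} applies to the pair
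  $r<x$.

  For $w>0$ let $p(w)$ be the probability that $w+S_n$, $n\ge0$, exceeds
  $x$ before it enters $(-\infty,0]$.  This is nondecreasing in $w$.  Let
  $w\le x$ and $z=x-w$.  We apply \eqref{eq:max}, then \eqref{eq:occ} with
  $G$ the law of $\xi\wedge x$, and then Lemma~\ref{r:exit}, to obtain
  \begin{equation}\label{eq:p}
  \begin{split}
    p(w)&\le K\,\E\sum_{n<\mu(z)}\Fb(z-I_n)\I(z-I_n<x)\\
    &\le C_0K\int_{(z,\infty)}H\bigl(((t\wedge x)-z)\vee r\bigr)\,F(dt).
  \end{split}
  \end{equation}

  Put $b=(L-1)r$ and
  $\zeta=\min\{n\ge1:S_n\notin(0,b]\text{ or }\xi_n>r\}$.  Then
  $\E\zeta\le T(0,x)$.  Let $B=\{S_\zeta>b,\ \xi_\zeta\le r\}$.  On $B$ we
  have $S_\zeta\le Lr$.  The strong Markov property at $\zeta$ gives
  \begin{equation}\label{eq:split}
    \P(M_\tau>x)\le\P(B)\,p(Lr)+\E\zeta\int_{(r,\infty)}p(b+y)\,F(dy).
  \end{equation}

  Consider the first term.  On $B$ we have $\mu(r)\le\zeta$ and
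  $S_{\mu(r)}\le2r$.  After time $\mu(r)$ the walk must then rise by more
  than $(L-3)r$ without a jump larger than $r$.  By
  Lemma~\ref{r:exit}(ii) and the maximal inequality for nonnegative
  supermartingales, this has conditional probability at most
  $e^{-(L-3)/2}$.  Also $\P(M_\zeta>r)\le D\,\E\zeta/H(r)$ by
  Lemma~\ref{r:max}, and $p(Lr)\le C_0KH(Lr)\Fb(x')$ by \eqref{eq:p}.
  Using \eqref{eq:pruitt} and \eqref{eq:s2}, we get
  \begin{equation}\label{eq:first}
    \P(B)\,p(Lr)\le CKL^de^{-L/2}\,\Fb(x)\,\E\zeta .
  \end{equation}

  In the integral in \eqref{eq:split}, the range $y>x'$ contributes at
  most $\Fb(x')\le2\Fb(x)$.  For $r<y\le x'$ we use \eqref{eq:p} with
  $z=x'-y+r\ge r$.  The argument of $H$ there is at most
  $(t\wedge x)+y-x'$, which in turn is at most $(L+1)y$.  Treating $t>x'$
  and $t\le x'$ separately gives
  \begin{equation}\label{eq:second}
    \int_{(r,x']}p(b+y)\,F(dy)\le
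    C_0K\bigl(D(L+1)^dJ(r,x)\Fb(x')+Z\bigr),
  \end{equation}
  where
  \[
    Z=\iint_{(r,x']^2}H(t+y-x')\,\I(t+y>x')\,F(dt)\,F(dy).
  \]
  To bound $Z$ we use the inequality between measures
  \begin{equation}\label{eq:prod}
    F\otimes F\le F_\lambda\otimes F+F\otimes F_\lambda
    +(F-F_\lambda)\otimes(F-F_\lambda).
  \end{equation}
  The last term contributes at most $\lambda^2H(x)$, and the first two
  contribute equally.  For fixed $y\le x'$, the integral against
  $F_\lambda(dt)$ is at most $\Gamma_\lambda(x'-y)$.  By \eqref{eq:s1} it is
  also at most $\delta<1$.  So \eqref{eq:s3} gives
  $Z\le(2\eps+\delta)\Fb(x)$.

  Now insert \eqref{eq:first} and \eqref{eq:second} in \eqref{eq:split}
  and divide by $T(0,x)\Fb(x)$:
  \[
    \frac{g(x)}{\Fb(x)}\le2+CK(x)\bigl(L^de^{-L/2}+L^d\delta+\eps\bigr).
  \]
  Fix $L$, and then $\delta$ and $\eps$, so that the coefficient of $K(x)$
  is at most $1/2$.  Together with \eqref{eq:caseA}, this yields $x_0$
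  and $A<\infty$ such that $g(x)/\Fb(x)\le A+K(x)/2$ for all $x\ge x_0$.
  Hence $K(x)\le\max\{K(x_0),A+K(x)/2\}$, and $K(x)$ is bounded.
\end{proof}

It remains to sharpen the constant.

\begin{lem}\label{r:sharp}
  Suppose that \eqref{eq:DR} and \eqref{eq:TJ} hold, and let
  $\kappa=\limsup_{x\to\infty}g(x)/\Fb(x)\in[1,\infty)$.  Given
  $\eps\in(0,1)$, there is $\eta>0$ with the following property.  If
  $c>1$ and $\Delta(c)<\eta$, then for all sufficiently large $x$, all
  $b\ge0$ and all stopping times $\sigma$ with finite mean,
  \[
    \frac{\P(M_\sigma>x+b)}{\Fb(x)}\le(1+C\eps)\,\E(\sigma\wedge\mu(b))
    +(1+\eps)^3\kappa c\,\E(\sigma-\mu(b))^+ .
  \]
\end{lem}

\begin{proof}
  Let $K=\sup_{z\ge0}g(z)/\Fb(z)$.  Apply Lemma~\ref{r:scale} with $L=1$
  and $\delta=\eps\delta_0/2$, so that $J(r,R)\le\delta_0$.  Put
  $\lambda'=(1+\eps)\lambda$ and
  $\Lambda=(1+\eps)\kappa\lambda'=(1+\eps)^3\kappa c\Fb(x)$.  Choose $z_0$
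  such that $g\le(1+\eps)\kappa\Fb$ on $[z_0,\infty)$, and take $x$ so
  large that $2\lambda'\le\Fb(z_0)$.  Considering $z\ge z_0$ and $z<z_0$
  in turn, we see that
  \[
    g(z)\le\Lambda+2K(\Fb(z)-\lambda')^+\qquad\text{for all }z\ge0 .
  \]
  For $z\ge r$ and any stopping time $\sigma'$, it follows from
  \eqref{eq:max}, \eqref{eq:occ} and Lemma~\ref{r:exit} that
  \begin{align*}
    \P(M_{\sigma'}>z)
    &\le\Lambda\E\sigma'+2K\int_{(z,R]}T(t-z,z)\,F_{\lambda'}(dt)\\
    &\le\Lambda\E\sigma'+2KC_0\,\Gamma_\lambda(z-r).
  \end{align*}
  Define $\phi(z)=\min\{1,2KC_0\Gamma_\lambda(z-r)\}$ for $z\ge r$, and
  $\phi(z)=1$ for $z<r$.  Then $\phi$ is nonincreasing, and
  $\P(M_{\sigma'}>z)\le\Lambda\E\sigma'+\phi(z)$ for all real $z$.  As in
  Lemma~\ref{r:max}, this also holds conditionally.

  Apply this bound at time $\mu(b)$, on the event $\{\mu(b)\le\sigma\}$.
  The jump $\xi_{\mu(b)}$ is positive, and the remaining distance to the
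  level $x+b$ is at least $x-\xi_{\mu(b)}$.  Summing over the values of
  $\mu(b)$ gives
  \[
    \P(M_\sigma>x+b)\le\Lambda\,\E(\sigma-\mu(b))^+
    +\E(\sigma\wedge\mu(b))\;\E[\phi(x-\xi);\xi>0].
  \]
  By \eqref{eq:s2} and \eqref{eq:s3}, the last expectation is at most
  $(1+\eps+2KC_0\eps)\Fb(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{r:main}]
  In both parts, necessity follows from Lemmas~\ref{r:max} and
  \ref{r:nec}.

  (i) Assume \eqref{eq:DR} and \eqref{eq:TJ}.  Then $F$ is long-tailed by
  Lemma~\ref{r:scale}.  Fatou's lemma in \eqref{eq:id} gives
  $\liminf\P(M_\sigma>x)/\Fb(x)\ge\E\sigma$, which settles the case
  $\E\sigma=\infty$.  Suppose that $\E\sigma<\infty$.  Given $\eps$, choose
  $c$ to which Lemma~\ref{r:sharp} applies.  For each fixed $b$,
  \[
    \limsup_{x\to\infty}\frac{\P(M_\sigma>x)}{\Fb(x)}
    \le(1+C\eps)\E\sigma+8\kappa c\,\E[\sigma;M_\sigma>b].
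  \]
  Let $b\to\infty$ and then $\eps\to0$.

  (ii) Assume \eqref{eq:DR} and that $\Delta(c)=0$ for all $c>1$.  By
  Lemma~\ref{r:max} it is enough to show that $\kappa=1$.  Fix
  $\eps\in(0,1)$ and put $c=1+\eps$.  For large $x$ take $r$ and $R$ from
  Lemma~\ref{r:scale}, with $L=1$ and $\delta=\eps\delta_0/2$.  Then
  $J(r,R)\le\delta_0$ and $\Fb(R)\le(1+\eps)^3\Fb(x)$, and $R\to\infty$ as
  $x\to\infty$.  By \eqref{eq:s2} we have $R\le x-r$, so that $b=x-R$
  satisfies $b\ge r$.  We claim that
  \begin{equation}\label{eq:claim}
    T(0,x)\le C_1T(0,b),
  \end{equation}
  where $C_1$ does not depend on $\eps$.

  For any $u>0$, Lemma~\ref{r:max} gives
  \[
    T(0,2u)\le T(0,u)+\P(M_\tau>u)H(2u)\le(1+D^2)T(0,u).
  \]
  This proves \eqref{eq:claim} when $R\le b$.  If $R>b$, then $x\le2R$,
  and it suffices to show that $T(0,R)\le CT(0,r)$.  Suppose that
  $\mu(r)<\tau$ and $s=S_{\mu(r)}\le R$.  By Lemma~\ref{r:exit}, the mean
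  remaining time in $(0,R]$ is $T(s,R-s)\le C_0H(s)$.  If
  $\xi_{\mu(r)}\le r$, then $H(s)\le H(2r)$.  Otherwise
  $H(s)\le DH(\xi_{\mu(r)}\wedge R)$.  Hence
  \[
    T(0,R)\le T(0,r)\bigl(1+C_0g(r)H(2r)+C_0DJ(r,R)\bigr)\le CT(0,r),
  \]
  which proves the claim.

  Now apply Lemma~\ref{r:sharp} with $R$ in place of $x$ and with
  $\sigma=\tau\wedge\mu(x)$.  Writing $a=T(0,b)/T(0,x)\ge1/C_1$, we obtain
  \[
    \frac{g(x)}{\Fb(x)}\le(1+C\eps)\bigl(a+\kappa(1-a)\bigr)
    \le(1+C\eps)\Bigl(\kappa-\frac{\kappa-1}{C_1}\Bigr).
  \]
  Letting $x\to\infty$ and then $\eps\to0$ shows that $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{r:neg}]
  Since $S_n\to-\infty$, we have $\E\tau<\infty$ (Feller (1971),
  Section~XII.2).  Theorem~\ref{r:main} gives (b)$\Rightarrow$(a).
  Lemma~\ref{r:nec} and the choice $\sigma=\tau$ give
  (a)$\Rightarrow$(d).

  Assume (d), and let $\sigma'=\tau\,\I(\sigma>0)$, so that
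  $\sigma'\le\sigma$.  By \eqref{eq:id} and Fatou's lemma,
  \[
    \liminf_{x\to\infty}\frac{\P(M_{\sigma'}>x)}{\Fb(x)}\ge\E\sigma',\qquad
    \liminf_{x\to\infty}\frac{\P(M_\sigma>x)-\P(M_{\sigma'}>x)}{\Fb(x)}
    \ge\E\sigma-\E\sigma'.
  \]
  Hence \eqref{eq:main} holds for $\sigma'$.  As $\{\sigma>0\}$ is
  independent of the walk, (c) follows.  Next, $T(0,x)\to\E\tau$, so (c)
  says that $g\sim\Fb$.  This gives (b) by Lemma~\ref{r:max}.

  It remains to treat (e).  By Corollary~1 of Erickson (1973), when
  $\E|\xi|=\infty$ the walk drifts to $-\infty$ if and only if
  \begin{equation}\label{eq:erickson}
    \E[\ell(\xi);\xi>0]<\infty ,
  \end{equation}
  and then $\E\xi^-=\infty$.  When $\E|\xi|<\infty$ we have $\E\xi<0$, and
  \eqref{eq:erickson} is obvious.  Put $m^+(u)=\E\min(\xi^+,u)$.  The ratio
  $m^+(u)/m(u)$ tends to $\E\xi^+/\E\xi^-<1$ in the finite mean case.  In
  the other case it tends to $0$ by dominated convergence, because
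  $\min(\xi,u)/m(u)\le\ell(\xi)$ for $\xi>0$.  Since
  \[
    m(u)-m^+(u)\le uq(u)\le2\bigl(m(u)+m^+(u)\bigr),
  \]
  the ratio $H(u)/\ell(u)$ is bounded away from $0$ and $\infty$ for large
  $u$.  The same is clearly true for bounded $u>0$.

  Further, $x\,\E[e^{\xi/x}-1;\xi\le x]$ tends to $\E\xi<0$ in the finite
  mean case.  In the other case it is at most
  $(e-1)m^+(x)-(1-e^{-1})m(x)$, which is eventually negative.  Thus
  \eqref{eq:DR} holds, and (a) is equivalent to \eqref{eq:TJ}.

  Let $Z(x)$ be the expectation in (e) with $H$ in place of $\ell$, and
  let $\lambda=c\Fb(x)$.  The measure $F_\lambda\le F$ is carried by
  $(-\infty,x]$, so $\Delta(c,x)\le Z(x)/\Fb(x)$.  Thus (e) implies
  \eqref{eq:TJ}.  Conversely, by \eqref{eq:erickson},
  $J_0=\E[H(\xi);\xi>0]$ is finite.  So $\Gamma_\lambda\le J_0$ and
  $H(x)\Fb(x)\to0$.  By \eqref{eq:prod},
  \[
    Z(x)/\Fb(x)\le2(1+J_0)\Delta(c,x)+c^2H(x)\Fb(x),
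  \]
  and therefore \eqref{eq:TJ} implies (e).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{r:reg}]
  (i) As $\Gamma_\lambda(z)=0$ for $z\ge R_\lambda$, we have
  $\Delta(c,x)\Fb(x)\le F(x-R_{c\Fb(x)},x]$.  So \eqref{eq:ins} implies
  \eqref{eq:TJ}.  If $F$ is intermediate regularly varying, then
  $\Fb(\eps x)=O(\Fb(x))$ for each $\eps>0$.  Hence $R_{c\Fb(x)}\le\eps x$
  for large $c$ and $x$, and \eqref{eq:ins} follows.

  (ii) In both cases $q(x)$ is comparable to $x^{-k}\E\min(|\xi|,x)^k$.
  For nonnegative $\xi$, the numerator in \eqref{eq:DR} is comparable to
  $x^{-1}\E[\xi;\xi\le x]$.  For symmetric $\xi$, it equals
  $\E[\cosh(\xi/x)-1;|\xi|\le x]+O(\Fb(x))$.  So \eqref{eq:DR} is
  equivalent to $q=O(\Fb)$, which is the stated moment condition.

  By (i), it remains to deduce \eqref{eq:ins} from $q=O(\Fb)$ and
  \eqref{eq:TJ}.  Since also $q\ge\Fb$, by \eqref{eq:pruitt} there is
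  $\gamma\in(0,1)$ with $H(u)\Fb(u)\ge\gamma$ and
  $\Fb(2u)\ge\gamma\Fb(u)$ for all $u\ge0$.  For
  $0\le z<R_{2\lambda/\gamma}$ we then have
  $\Gamma_\lambda(z)\ge H(z)(\Fb(2z)-\lambda)\ge\gamma^2/2$.  Hence, for
  large $x$,
  \begin{equation}\label{eq:bal}
    \Fb\bigl(x-R_{2c\Fb(x)/\gamma}\bigr)
    \le\bigl(1+2\gamma^{-2}\Delta(c,x)\bigr)\Fb(x),
  \end{equation}
  and \eqref{eq:ins} follows.
\end{proof}

\appendix

\section*{Appendix}

We collect here the estimates for exit times used above.

Pruitt (1981) proved that, for any nondegenerate $F$, the product
\[
  q(u)\,\E\min\{n:|S_n|>u\}
\]
is bounded above and below by positive constants, uniformly in $u>0$.
We also have $q(u)\le12q(2u)$.  Indeed, the first two terms of $q(u)$ add
up to $q_0(u)=\E\min(1,\xi^2/u^2)$, and $q_0(u)\le4q_0(2u)$.  The third
term is at most $2q_0(u)$ plus twice the third term of $q(2u)$.  Since
$[-u/2,u/2]\subset(-u,u]\subset[-u,u]$, the bounds \eqref{eq:pruitt}
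follow, with $d=\log_2D$.

The final lemma shows that, under \eqref{eq:DR}, the walk has a downward
drift on any range of scales on which large jumps are rare.  Write
$\xi^{(u)}=\xi\,\I(\xi\le u)$.

\begin{lem}\label{r:exit}
  Suppose that \eqref{eq:DR} holds.  There are $\delta_0\in(0,1)$ and
  $C_0\ge1$ such that, whenever $r,R>0$ and $J(r,R)\le\delta_0$,
  \begin{itemize}
  \item[(i)] $T(u,z)\le C_0H(u\vee r)$ for all $u,z\ge0$ with $u+z\le R$;
  \item[(ii)] $\E\exp(\xi^{(r)}/2r)\le1$, provided that $r<R$.
  \end{itemize}
\end{lem}

\begin{proof}
  If $r\ge R$, then $T(u,z)\le H(r)$ and there is nothing more to prove.
  So let $r<R$.  The numerator in \eqref{eq:DR} never exceeds $e-1$.
  Hence there is $a>0$ such that
  $\E[e^{\xi/u}-1;\xi\le u]\le a\Fb(u)$ for all $u>0$.

  Put $s=\xi^{(u)}/u$ and $Y=e^{s/2}-1$.  The last bound reads
  $2\E Y+\E Y^2\le a\Fb(u)$.  It follows that
  \[
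    \E Y^2\le a\Fb(u)-2\E Y,\qquad|\E Y|\le a\Fb(u)-\E Y .
  \]
  As $s\le1$, both $\min(1,s^2)$ and $|s\I(|s|\le1)-2Y|$ are bounded by an
  absolute constant times $Y^2$.  Therefore
  \[
    q(u)\le\Fb(u)+2|\E Y|+C\,\E Y^2\le C_2\Fb(u)-C_3\E Y
  \]
  with $C_2,C_3>0$.  For $u\in[r,R]$ we have $H(u)\Fb(u)\le J(r,R)$, and
  also $\xi^{(r)}\le\xi^{(u)}$.  Take $\delta_0\le1/(2C_2D)$ and put
  $\gamma=1/(2C_3D)$.  Then \eqref{eq:pruitt} gives
  \begin{equation}\label{eq:expo}
    \E\exp(\xi^{(r)}/2u)\le1+\E Y\le1-\gamma/H(u),\qquad r\le u\le R.
  \end{equation}
  In particular (ii) holds.

  Let $\{S_n'\}$ be a random walk with increments distributed as
  $\xi^{(r)}$, and let $V(w)=\E\min\{n\ge0:w+S'_n\le0\}$.  By
  \eqref{eq:expo} and Markov's inequality,
  \[
    V(u)\le\sum_{n\ge0}\P(S'_n>-u)\le e^{1/2}H(u)/\gamma,
    \qquad r\le u\le R .
  \]
  The function $V$ is nondecreasing and subadditive on $[0,\infty)$, and
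  hence finite.  It satisfies $V(w)=1+\E V(w+\xi^{(r)})$ for $w>0$.  So,
  for $w>0$,
  \begin{align*}
    \E V(w+(\xi\wedge R))
    &\le\E V(w+\xi^{(r)})+\E[V(\xi\wedge R);\xi>r]\\
    &\le V(w)-1+e^{1/2}J(r,R)/\gamma\le V(w)-\tfrac12 ,
  \end{align*}
  provided that also $\delta_0\le\gamma/4$.  By optional stopping, the
  walk with increments $\xi_n\wedge R$ enters $(-\infty,-(u\vee r)]$ after
  a mean time of at most $2V(u\vee r)$.  The original walk has left
  $(-u,z]$ by then.  Indeed, the two walks agree until the first jump
  larger than $R\ge u+z$, and such a jump forces an exit.  This proves
  (i).
\end{proof}

\end{document}
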